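\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hmn}{_{\hat\mu\hat\nu}}
\newcommand{\mn}{_{\mu\nu}}
\newcommand{\ab}{_{\alpha\beta}}
\newcommand{\hmnrs}{_{\hat\mu\hat\nu\hat\rho\hat\sigma}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{The flat phase of dilatation symmetric gravity in higher dimensions for generic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth compactifications to four-dimensional Minkowski space which a polynomial dilatation symmetric action in even dimension $d\geq6$ admits without tuning. Topology, warping and dilaton profile are arbitrary. For all couplings outside a set of measure zero, internal space is flat if $d=0$ mod $4$. If $d=2$ mod $4$ it is locally the product of a compact symmetric space, its noncompact dual and a flat space. Every such type of product occurs for an open set of couplings. This yields all compact semisimple gauge algebras, and $SU(3)\times SU(2)\times U(1)$ first for $d=18$. The curved solutions are saddle points. For generic couplings, stability therefore forces the entire higher dimensional curvature tensor to vanish along with the cosmological constant.
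\end{abstract}

\maketitle

Dark energy may be small today because the universe is running towards a fixed point at which all intrinsic mass scales disappear \cite{CWQ}. This explanation needs a reason why four-dimensional space is flat at the fixed point. Scale invariance in four dimensions provides none, since it tolerates a quartic dilaton potential. Wetterich has pointed out that above six dimensions no polynomial potential is scale invariant \cite{W1}. He found solutions with a vanishing cosmological constant $\Lambda$ for a large class of actions, and showed that a stable compactification with nonzero dilaton cannot have a small $\Lambda\neq0$. The argument was later extended to the whole non-flat phase \cite{W2,W3}.

These results leave open which geometries make up the ``flat phase'' $\Lambda=0$, and hence which gauge interactions it allows. Tori are solutions for all couplings, and Ricci-flat spaces for restricted actions \cite{W1}. The appendix of ref.~\cite{W2} gives an example with non-abelian isometry, built from a sphere, a space with the opposite Ricci tensor and a Ricci-flat space. It has also been proposed that the flat phase is much larger, because infinitely many Kaluza-Klein fields can readjust when the couplings change \cite{W1,W2}. Weinberg's argument against self-adjustment \cite{Wei} counts equations for finitely many fields and does not decide this issue. Other studies of flat vacua in higher curvature gravity start from a given type of internal space \cite{KS,Oh}.

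In this note we determine the flat phase for generic couplings, with no ansatz for the smooth compact internal geometry. The central observation is that dilatation symmetry makes the field equations elliptic for almost all couplings. This reduces the question of tuning to a finite-dimensional one which can be answered exactly. We obtain a complete list of local geometries and show that each type on the list is realized. We then strengthen the stability result of ref.~\cite{W1} from $\Lambda=0$ to $\hat R\hmnrs=0$.

We work with the effective action of ref.~\cite{W1} in even dimension $d=2N\geq6$,
\be\label{act}
\Gamma=\int_{\hat x}\hat g^{1/2}L~,\quad
L=-\frac12\xi^2\hat R+\frac\zeta2\partial^{\hat\mu}\xi\partial_{\hat\mu}\xi+F,
\ee
at fixed $\zeta\neq0$, and treat its field equations as exact. Here $F=\sum_i\tau_iI_i$. The $I_i$ are a basis of the finite-dimensional space of parity even scalars which are polynomial in the curvature tensor and its covariant derivatives and have dimension mass$^d$. A statement holds for {\em generic} couplings if it fails at most on a set of $\tau$ with Lebesgue measure zero. Choosing $\tau$ in such a set is what we mean by tuning.

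The configurations with maximal four-dimensional symmetry are
\be\label{ans}
ds^2=\sigma(y)g^{(4)}\mn dx^\mu dx^\nu+g\ab(y)dy^\alpha dy^\beta~,\quad\xi=\xi(y),
\ee
with $R^{(4)}\mn=\Lambda g^{(4)}\mn$. We call $\phi=(\sigma,g\ab,\xi)$ {\em regular} if the fields are smooth, $\sigma>0$, and internal space $Y$ is a compact connected manifold without boundary, of dimension $D=d-4$. The field equations share the symmetry of \eqref{ans}. Their regular solutions, the extrema of $\Gamma$, are therefore the stationary points of
\be\label{W}
W[\phi]=\int_yg^{1/2}\sigma^2L=W_\xi+\sum_i\tau_iO_i,
\ee
where $O_i=\int_yg^{1/2}\sigma^2I_i$ and $W_\xi$ is quadratic in $\xi$. For $\Lambda=0$ a constant rescaling $\sigma\to c\sigma$ multiplies $W$ by $c^2$, so that $W=0$ at every extremum in the flat phase \cite{W2}. For $\Lambda=0$ we may also take $g^{(4)}\mn=\delta\mn$, since $x^0\to ix^0$ changes no scalar. Squares of tensors are then non-negative.

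Let us begin with simple solutions, for which $\Lambda=0$, $\sigma$ and $\xi$ are constant and the curvature tensor is covariantly constant. The universal cover of $Y$ is then ${\mathbb R}^m\times Z_1\times\dots\times Z_f$, with irreducible symmetric spaces $Z_j$ of dimension $n_j\geq2$ and Ricci eigenvalue $\rho_j\neq0$ \cite{Hel,Bes}. In an orthonormal frame the curvature tensor of $Z_j$ is $\rho_j$ times that of a compact space $\bar Z_j$ with unit Ricci eigenvalue. For $\rho_j<0$ the factor $Z_j$ is the noncompact dual of $\bar Z_j$, as hyperbolic space is for the sphere. For both signs the value of $F$ is given by one polynomial $P(\rho)$, homogeneous of degree $N$ and linear in $\tau$.

A term in $F$ with covariant derivatives contains an even number of them. Up to a total derivative it can be written such that at least two curvature factors are differentiated, and its first variation vanishes on our background. For the remaining terms $\partial L/\partial\hat R\hmnrs$ is covariantly constant. The gravitational field equation thus becomes algebraic, $E\hmn=L\hat g\hmn/2$, with $E\hmn$ the symmetrized contraction of $\partial L/\partial\hat R\hmnrs$ with the curvature tensor over three indices. This tensor is invariant under the isotropy group of each $Z_j$. Hence it is block diagonal and proportional to the metric on $Z_j$, where its trace is $\rho_j\partial L/\partial\rho_j$. It vanishes in the flat directions. We obtain $L=0$ and $\partial L/\partial\rho_j=0$. Including the equation for $\xi$, the complete set of field equations is
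\be\label{alg}
\xi\sum_jn_j\rho_j=0~,\quad\frac{\partial P}{\partial\rho_j}=\frac12n_j\xi^2,
\ee
since $L=0$ follows from \eqref{alg} by Euler's identity. Modulo dilatations these are $f+1$ equations for $f$ unknowns.

For odd $N$, that is $d=2$ mod $4$, the surplus equation can disappear. Let $X=X_1\times\dots\times X_b$ be a simply connected compact symmetric space whose irreducible factors have dimensions $n_i$ and Ricci eigenvalues $a_i>0$. Let $X^*$ be its dual, with eigenvalues $-a_i$. By a theorem of Borel \cite{Bor}, $X^*$ has a smooth compact quotient $X^*/{\cal G}$. We take
\be\label{pair}
Y=X\times(X^*/{\cal G})\times T^m~,\quad D=2\dim X+m.
\ee
The idea of cancelling opposite curvatures is taken from the spherical example of ref.~\cite{W2}. The dimensions $2$ mod $4$ are also those singled out by invariance under $\hat g\hmn\to-\hat g\hmn$ \cite{Erd,DK}, and the mechanism is akin to symmetries which reverse the sign of the vacuum energy \cite{Lin}.

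The first equation \eqref{alg} holds identically for \eqref{pair}. Exchanging the tangent spaces of $X$ and $X^*$ is an orthogonal transformation, which implies $P(a,a')=P(a',a)$. Since $P$ has odd degree, $P(a,-a)=0$ for every $F$. The derivatives of $P$ have even degree, and so $\partial P/\partial a_i'=\partial P/\partial a_i$ at $a'=-a$. The equations for $X^*$ thus repeat those for $X$, and only
\be\label{red}
\xi^2=\frac2{n_i}\frac{\partial P}{\partial a_i}\Big|_{a'=-a}~,\quad i=1,\dots,b,
\ee
remain. Denote by $S_r$ the trace of the $r$-th power of the Ricci tensor. For $F=S_N$ eq.~\eqref{red} reads $\xi^2=2Na_i^{N-1}$. It has a solution with all $a_i=a>0$ for any $\xi\neq0$, and the Jacobian with respect to the $a_i$ is diagonal and invertible. By the implicit function theorem the solution persists when {\em all} couplings are varied in a neighborhood of $F=S_N$, including those of terms with the Weyl tensor or derivatives. For irreducible $X$ eq.~\eqref{red} is a single equation $\xi^2=\kappa(\tau)a^{N-1}$, with $\kappa$ a nonzero linear function. The solution then exists on the entire half space $\kappa>0$.

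These solutions have the correct signs for four-dimensional gravity and gauge interactions. The term $S_N$ has no part linear in $R^{(4)}$, so that the squared Planck mass is $\chi^2=\xi^2\,\mathrm{vol}(Y)$ for $F=S_N$ and $\sigma=1$. Kaluza-Klein gauge fields enter through ${\cal F}^\alpha\mn=K^\alpha_zF^z\mn$, with Killing vectors $K_z$. They shift $\hat R$ by $-{\cal F}^2/4$ and the internal Ricci tensor by ${\cal F}_{\alpha\mu\nu}{\cal F}_\beta{}^{\mu\nu}/4$. For the isometries of $X$ this adds to $L$ the term
\be
\left(\frac18\xi^2+\frac N4a^{N-1}\right){\cal F}^2=\frac14\xi^2{\cal F}^2,
\ee
while the torus gives $\xi^2{\cal F}^2/8$. By continuity $\chi^2$ and the squared gauge couplings remain positive and finite for an open set of $\tau$.

We now turn to arbitrary regular configurations. We call an extremum {\em stable} if the second variation of $W$ is non-negative on the space spanned by constant rescalings of $\xi$, constant rescalings of $g\ab$, and transverse traceless deformations of $g\ab$. The first two are the variations analyzed in ref.~\cite{W1}, and the third are physical changes of the shape of $Y$. Our central result is that the following two statements hold for generic couplings.

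{\em (i) Every regular extremum with $\Lambda=0$ has constant $\sigma$ and $\xi$. For $d=0$ mod $4$ internal space is flat. For $d=2$ mod $4$ it is locally isometric to $X\times X^*\times{\mathbb R}^m$, where $X$ may be a point.}

{\em (ii) Every stable regular extremum with $\xi\not\equiv0$ has $\hat R\hmnrs=0$.}

The exceptional set of couplings depends only on $d$ and $\zeta$, and no bound on $\Lambda$ is assumed in (ii). In view of the solutions \eqref{pair}, no type of product can be removed from (i). We derive (i) in four steps, and then (ii).

The first step is to show that for generic $\tau$ every regular extremum with $\Lambda=0$ obeys
\be\label{O}
O_i[\phi]=0\quad\text{for all }i.
\ee
For solutions which depend differentiably on $\tau$ this follows by differentiating $W=0$. We cannot assume such a dependence, and use instead the finite-dimensional reduction behind Smale's version of Sard's theorem \cite{Sma}. (For the elliptic theory of quadratic curvature functionals see ref.~\cite{GV}.)

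Each term in the metric variation of $\int\hat g^{1/2}F$ contains $d$ derivatives in total. All of them can act on a single metric only if the term is linear in the curvature. The principal symbol of the linearized equations is therefore the same on every background as in flat space. There, rotation and diffeomorphism invariance fix the quadratic action for a fluctuation $h\hmn$ with momentum $k$ to be
\be\label{symb}
|k|^d\left(c_2|\Pi_2h|^2+c_0|\Pi_0h|^2\right).
\ee
Here $\Pi_2$ and $\Pi_0$ project on the traceless and trace parts of the transverse tensors, and $c_2,c_0$ are linear in $\tau$. The square of the $(N-2)$-th covariant derivative of the Ricci tensor contributes $|k|^d(|h|^2+|\tr h|^2)/4$ for transverse $h$, so neither function vanishes identically. We discard the two hyperplanes on which $c_2c_0=0$.

Let $\phi_0$ be a regular extremum with $\Lambda=0$ for couplings $\tau_0$, and let $\nabla$ denote the covariant derivative of its internal metric $g_0$. We impose the gauge $G_\beta=\nabla^\alpha(g-g_0)\ab=0$. Every smooth $g$ close to $g_0$ can be brought into this gauge by a diffeomorphism which tends to the identity, in any given Sobolev norm, as $g\to g_0$. This is the standard slice construction \cite{Ebi}. It follows from the implicit function theorem, since $v\mapsto\nabla^\alpha(\nabla_\alpha v_\beta+\nabla_\beta v_\alpha)$ is elliptic and maps onto the divergences of symmetric tensors. In this gauge every solution with $\Lambda=0$ is a stationary point, with value zero, of
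\be\label{gf}
\tilde W=W+\int_yg_0^{1/2}\,|\nabla^{N-1}G|^2 .
\ee

The Hessian $A$ of $\tilde W$ at $\phi_0$ is a symmetric differential operator. Its metric block, which acts on $(\delta\sigma,\delta g\ab)$, is elliptic of order $2N$. Indeed, suppose that its symbol annihilates $h$ for an internal momentum $k\neq0$. Contract with $k_\alpha v_\beta+k_\beta v_\alpha$, which removes the part \eqref{symb}. As $v\mapsto|k|^2v+(k\cdot v)k$ is invertible, the gauge term yields $k^\alpha h\ab=0$. Thus $h$ is transverse, and $c_2c_0\neq0$ implies $h=0$. The dilaton block is elliptic of order two because $\zeta\neq0$. The mixed blocks have order at most two.

We take the metric in the Sobolev space $H^{s+N}$ and $\xi$ in $H^{s+1}$, with $s>N+D/2$. The $L^2$-gradient of $\tilde W$ is then a smooth map of $(\tau,\phi)$ into $H^{s-N}\oplus H^{s-1}$. Between these spaces the mixed blocks of $A$ gain at least one derivative and are compact. Consequently $A$ has a finite-dimensional kernel ${\cal K}$ of smooth fields, and its range is the $L^2$-complement of ${\cal K}$.

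Write $\phi=\phi_0+z+u$, with $z\in{\cal K}$ and $u\perp{\cal K}$. By the implicit function theorem the stationarity conditions orthogonal to ${\cal K}$ have a unique small solution $u(\tau,z)$, smooth near $(\tau_0,0)$. Inserting it into $\tilde W$ defines a smooth function $w(\tau,z)$ of finitely many variables. Every solution with $\Lambda=0$ near $(\tau_0,\phi_0)$ gives a point with
\be\label{w}
w(\tau,z)=0~,\quad\partial w/\partial z=0.
\ee
Moreover $\partial w/\partial\tau_i=O_i[\phi_0]$ at $(\tau_0,0)$. If $\phi_0$ violates \eqref{O}, the set $w=0$ is locally a smooth hypersurface, and the points \eqref{w} are critical points of its projection to the space of couplings. Sard's theorem states that the critical values of a smooth map have measure zero. Hence all solutions in some neighborhood of $(\tau_0,\phi_0)$ have their couplings in a null set.

For fixed $Y$ the smooth pairs $(\tau,\phi)$ form a separable metrizable space. Countably many such neighborhoods therefore cover all solutions which violate \eqref{O}. There are only countably many compact manifolds up to diffeomorphism, and a countable union of null sets is null. This proves \eqref{O}.

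In the second step we apply \eqref{O} to invariants of definite sign. Let $Q$ be the square of the curvature tensor and $Q'$ the square of its covariant derivative. For even $N$ the invariant $Q^{N/2}$ is allowed in $F$, and \eqref{O} implies $\hat R\hmnrs=0$. For odd $N$ we use $Q'Q^{(N-3)/2}$. If $Q'$ were nonzero at some point, the curvature would have to vanish in a neighborhood, which contradicts $Q'\neq0$. In both cases the $d$-dimensional curvature tensor is covariantly constant, and the eigenvalues of the Ricci tensor are constants. The eigenvalue in the four-dimensional directions is
\be\label{warp}
\rho_0=-\frac1{4\sigma^2}\Delta\sigma^2,
\ee
with $\Delta$ the Laplacian on $Y$. Integrating $\rho_0\sigma^2$ over $Y$ gives $\rho_0=0$, so that $\sigma$ is constant. The choice $I=\hat R^N$ in \eqref{O} yields $\hat R=0$. The dilaton equation reduces to $\Delta\xi=0$, and $\xi$ is constant too. This completes (i) for even $N$. For odd $N$ we are back at eq.~\eqref{alg}, with the additional information that all $I_i$ vanish.

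The third step pairs the curved factors. Fix one of the finitely many lists $\bar Z_1,\dots,\bar Z_f$, where $1\leq f\leq D/2=N-2$, and use a dilatation to set $S_2=1$. A full contraction $J$ of $r$ curvature tensors is called connected if it does not factorize. It is then additive,
\be\label{J}
J=\sum_jn_j\gamma_j(J)\rho_j^r~,\quad\gamma_j(J)=J(\bar Z_j)/n_j .
\ee
In particular $\gamma_j(S_r)=1$. For odd $r\leq N$ the term $JS_2^{(N-r)/2}$ is allowed in $F$. Thus $J=0$ on our solution, and the gradient of this term with respect to $\rho$ is the vector $rn_j\gamma_j(J)\rho_j^{r-1}$.

We use a simple count. Suppose that $(\rho,\xi)$ ranges over a manifold of dimension $\ell$, at points where the linear map $\tau\mapsto\partial P/\partial\rho$ has rank larger than $\ell$. Locally, $\ell+1$ of the equations \eqref{alg} can then be solved for $\ell+1$ couplings, as smooth functions of $(\rho,\xi)$ and the other couplings. Such solutions occur only for a null set of $\tau$.

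Group the factors into $v$ blocks with equal $|\rho_j|$, and put $\nu=(N+1)/2$. By the Vandermonde determinant the gradients of $S_1,S_3,\dots,S_N$ span a space of dimension $\min(v,\nu)$. If $v>\nu$, the conditions $S_1=S_3=\dots=S_N=0$, $S_2=1$ confine $(\rho,\xi)$ to a manifold of dimension $\ell=f-\nu<\nu$. This case is not generic. If $v\leq\nu$, the same conditions and the same determinant give
\be\label{bal}
\sum_{j\in B}n_j\,\mathrm{sign}\,\rho_j=0
\ee
for each block $B$, and in particular $n_j\leq N-2$. For given blocks and signs $(\rho,\xi)$ has $\ell=v$ parameters. The gradients of the odd $S_r$ span the $v$-dimensional space of vectors $n_jt_j$ with $t_j$ constant on each block. If some $\gamma_j(J)$ were not constant on a block, the rank would exceed $\ell$.

For generic $\tau$ all factors in a block therefore have the same $\gamma_j(J)$ for every connected $J$ of odd degree $r\leq N$. This extends to even $r<N$, since inserting a Ricci tensor into one contraction raises $r$ by one and leaves $\gamma_j$ unchanged.

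The fourth step shows that these numbers identify $\bar Z_j$. Consider two compact irreducible symmetric spaces with unit Ricci eigenvalue, dimensions at most $N-2$, and equal $J/n$ for all connected $J$ of degree up to $N$. We use Cartan's classification \cite{Hel} and two operators, ${\cal R}$ on two-forms and ${\cal S}$ on symmetric tensors,
\be
({\cal R}\omega)\ab=\tfrac12R_{\alpha\beta\gamma\delta}\omega^{\gamma\delta}~,\quad
({\cal S}h)\ab=R_{\alpha\gamma\beta\delta}h^{\gamma\delta}.
\ee
The traces of their positive powers are sums of connected invariants. For a space $G/K$ the curvature is $R(u,u')=-\mathrm{ad}[u,u']$. Hence the nonzero eigenvalues of ${\cal R}$ are $e=1-\beta$, one for each simple or abelian factor of $K$ and with its dimension as multiplicity. Here $\beta$ is the ratio of the Killing forms of $K$ and $G$ on that factor. The eigenvalues are listed in table~\ref{tab}, and each row can be checked against $\tr{\cal R}=n/2$.

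\begin{table}[t]
\caption{\label{tab}Compact irreducible symmetric spaces, each listed once, with the nonzero eigenvalues of ${\cal R}$. Class (a) has in addition a simple eigenvalue $1$. For AIII the first entry is absent if $p=1$, the second if $q=1$.}
\renewcommand{\arraystretch}{1.25}
\begin{ruledtabular}
\begin{tabular}{llll}
&type&$n$&$e$\\ \hline
(a)&AIII, $1\leq p\leq q$&$2pq$&$\frac q{p+q},\ \frac p{p+q}$\\
&BDI, $p=2$, $q\geq5$&$2q$&$\frac2q$\\
&CI, $p\geq2$&$p(p+1)$&$\frac12+\frac1{2p+2}$\\
&DIII, $p\geq5$&$p(p-1)$&$\frac12-\frac1{2p-2}$\\
&EIII; EVII&$32;\ 54$&$\frac13;\ \frac13$\\ \hline
(b)&BDI, $3\leq p<q$&$pq$&$\frac q{p+q-2},\ \frac p{p+q-2}$\\
&CII, $1\leq p<q$&$4pq$&$\frac q{p+q+1},\ \frac p{p+q+1}$\\
&G; EII&$8;\ 40$&$\frac56,\frac12;\ \ \frac56,\frac12$\\
&FI; EVI&$28;\ 64$&$\frac79,\frac59;\ \ \frac89,\frac49$\\
&EIX&$112$&$\frac{14}{15},\frac25$\\ \hline
(c)&$S^n$, $n\geq4$&$n$&$\frac1{n-1}$\\
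&AI, $p\geq3$&$\frac12(p-1)(p+2)$&$\frac12+\frac1p$\\
&AII, $p\geq3$&$(p-1)(2p+1)$&$\frac12-\frac1{2p}$\\
&BDI, $p=q\geq4$&$p^2$&$\frac12+\frac1{2p-2}$\\
&CII, $p=q\geq2$&$4p^2$&$\frac12-\frac1{4p+2}$\\
&EI; EV; EVIII&$42;\ 70;\ 128$&$\frac7{12};\ \frac59;\ \frac8{15}$\\
&EIV; FII&$26;\ 16$&$\frac14;\ \frac29$\\
&simple group $K$&$\dim K$&$\frac12$
\end{tabular}
\end{ruledtabular}
\end{table}

The spaces with $n\leq5$ are $S^2$, $S^3$, $S^4$, $S^5$, $CP^2$ and $SU(3)/SO(3)$. They are distinguished by $\tr{\cal R}^2/n=\frac12,\frac14,\frac16,\frac18,\frac13,\frac5{12}$. If one of our two spaces is larger, then $N\geq9$. Together they have at most six distinct nonzero eigenvalues of ${\cal R}$. The first six traces then show that they have the same nonzero eigenvalues with the same weights, a weight being the multiplicity divided by $n$. In particular they belong to the same class of the table.

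In class (a) the weight of the eigenvalue $1$ determines $n$, and no two entries agree in both $n$ and $e$. In class (b) the sum of the two eigenvalues is above one for BDI and below one for CII, and within each family the eigenvalues fix $p$ and $q$. The five exceptional spaces have the sum $4/3$, which they share only with BDI for $(p,q)=(3,5)$. For these six spaces the larger eigenvalue has weight $3/n$, and their dimensions differ.

For class (c) we need ${\cal S}=1-C/2$, where $C\geq0$ is the Casimir operator of $K$, normalized to one on tangent vectors. The largest eigenvalue of ${\cal S}$ is $1$. It belongs to the metric alone and has weight $1/n$. The spaces EI, EV, EVIII, EIV and FII differ in $e$, so we may assume that our first space is classical or a group. Then ${\cal S}$ has at most three eigenvalues $t_i\neq1$. For spheres there is one. For AI and AII the symmetric square of the traceless two-index tensors has at most three nontrivial tensor types. For BDI and CII one uses $S^2(V\otimes V')=S^2V\otimes S^2V'\oplus\Lambda^2V\otimes\Lambda^2V'$, removes the traces and notes $p=q$. For groups this is Vogel's decomposition of the symmetric square of the adjoint representation into a singlet and at most three Casimir eigenspaces \cite{LM}.

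The polynomial $t^2(1-t)\prod_i(t-t_i)^2$ has degree at most nine and is non-negative for $t\leq1$. Evaluated on ${\cal S}$, its trace vanishes for the first space and hence for the second. Both spectra thus lie in $\{0,1,t_i\}$, and the first four traces show that the nonzero eigenvalues have equal weights. In particular the dimensions agree. Different entries of class (c) with equal $n$ and $e$ occur only among the groups. For a group the lowest eigenvalue of ${\cal S}$ belongs to twice the highest root and equals $-1/h$, with $h$ the dual Coxeter number. The unitary, orthogonal and symplectic algebras have $n=h^2-1$, $(h+1)(h+2)/2$ and $(h-1)(2h-1)$, which coincide only for isomorphic algebras. The exceptional values $(h,n)=(4,14)$, $(9,52)$, $(12,78)$, $(18,133)$, $(30,248)$ match none of these. Our two spaces are therefore locally isometric.

All factors in a block thus have the same $\bar Z_j$. By eq.~\eqref{bal} half of them are compact, and the other half are their duals. This establishes (i).

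For statement (ii) we consider a stable extremum with arbitrary $\Lambda$. Rescale $\xi^2\to(1+\epsilon)\xi^2$. Since $W$ is linear in $\epsilon$, stationarity gives $W_\xi=0$, and the $\epsilon\epsilon$-element of the Hessian vanishes. A non-negative matrix with a vanishing diagonal element vanishes in the whole row. Therefore
\be\label{row}
\delta W_\xi=0
\ee
for each of the metric variations in our stability criterion. Under $g\ab\to l^2g\ab$ one has exactly
\be
W_\xi=l^{D-2}w_0-2\Lambda l^D\int_yg^{1/2}\sigma\xi^2,
\ee
with $w_0$ independent of $l$. This expression and its derivative can vanish at $l=1$ only if $\Lambda=0$. So far we have recovered the conclusion of refs.~\cite{W1,W2,W3}. For generic couplings we can now apply (i). The internal Ricci tensor is covariantly constant and traceless, so that $\delta g\ab=R\ab$ is an admissible deformation. It gives
\be
\delta W_\xi=\frac12\xi^2\sigma^2\int_yg^{1/2}R^{\alpha\beta}R\ab .
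\ee
By eq.~\eqref{row} no curved factor can be present, which proves (ii).

Conversely, flat internal spaces with $\xi\neq0$ are stable if $c_2\geq0$. The rescalings connect solutions and are zero modes, while the transverse traceless modes have the non-negative kernel $\xi^2|k|^2/8+c_2|k|^d$. The curved solutions \eqref{pair} pass the test with the two rescalings alone, for which $W$ stays zero. Their negative mode combines $\xi$ with the relative size of $X$ and $X^*$. Like the criterion of ref.~\cite{W1}, ours is static. It does not address the additional poles which higher derivatives produce in the propagators.

Statement (i) determines which gauge symmetries can accompany $\Lambda=0$ without tuning. A Killing vector of $Y$ splits into Killing vectors along $X$, $X^*$ and ${\mathbb R}^m$. Bochner's identity $\int|\nabla K|^2=\int R\ab K^\alpha K^\beta$ \cite{Bes} removes the second and makes the third covariantly constant. The semisimple part of the gauge algebra is therefore contained in the isometry algebra of $X$. For a compact semisimple algebra ${\mathfrak g}$ let $n({\mathfrak g})$ be the least dimension of a compact symmetric space whose isometries contain it. Together with the solutions \eqref{pair} we find that in even dimensions ${\mathfrak g}$ is contained in the gauge algebra, for a set of couplings with positive measure, if and only if
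\be\label{dim}
d=2~\text{mod}~4~,\quad d\geq4+2n({\mathfrak g}).
\ee
Every such ${\mathfrak g}$ also occurs as the full semisimple part, by taking for $X^*$ the symmetric space of its split real form.

This allows a count in the spirit of Witten's \cite{Wit}. For $n\leq5$ only $CP^2$, $SU(3)/SO(3)$ and $S^5$ admit $SU(3)$, and none of them has a commuting $SU(2)$. The gauge algebra of the standard model therefore requires $d\geq18$. It is realized for $d=18$, with one extra $U(1)$, by $X=CP^2\times S^2$ and $m=2$. The choice $X=S^9$ gives $SO(10)$ for $d=22$. For $d=10$ the only curved local geometries are $S^3\times H^3$ and $S^2\times H^2\times{\mathbb R}^2$, and for $d=6$ there are none.

Our result also settles the question of readjustment for regular geometries. The infinitely many Kaluza-Klein modes do respond to a change of the couplings, through $u(\tau,z)$. Their response is used up by their own field equations, however, and cannot restore $w=0$. What survives a generic change are the geometries on which every invariant $I_i$ vanishes separately. In particular the curved Ricci-flat solutions of ref.~\cite{W1}, including Calabi-Yau spaces, require tuning in even dimensions. In the example of ref.~\cite{W2} the Ricci-flat factor must generically be flat and the negatively curved factor hyperbolic.

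The solutions \eqref{pair} even tolerate one type of dilatation anomaly. Suppose the couplings run with the dilaton, $\tau_i=\tau_i(\xi/\mu^{N-1})$, with $\mu$ a mass scale. For constant $\xi$ the metric equations keep their form. The dilaton equation acquires the term $\sum_iI_i\,\partial\tau_i/\partial\xi$, which vanishes on \eqref{pair}. Thus $\Lambda=0$ remains exact as long as $\tau(\xi)$ lies in the open set found above. An anomalous potential such as $\mu^d$ is not protected in this way.

In summary, for generic couplings of the action \eqref{act} the regular flat phase consists of flat spaces and of products with dual pairs of symmetric spaces. A vanishing cosmological constant needs no tuning for any semisimple gauge algebra, but only the flat spaces are stable. A stable and untuned vacuum with non-abelian gauge symmetry has to involve something that our derivation excludes, such as singular or noncompact internal spaces, non-polynomial terms in the action, or further higher dimensional fields.

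\end{document}
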